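\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eks}[thm]{\sc Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title[Set-contractive retractions onto the sphere]{Set-contractive retractions of the unit ball onto the unit sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A continuous map is a $k$-set contraction if it increases the Kuratowski measure of noncompactness by a factor of at most $k$. We show that, for every $\eps>0$, the unit ball of an infinite-dimensional Hilbert space can be retracted onto its sphere by a $(1+\eps)$-set contraction. The same is true in every infinite-dimensional $L_p(\mu)$ with $1\le p<\infty$, in $c_0$, and in $\ell_\infty$. We also lower the bound valid in all infinite-dimensional Banach spaces from $6$ to $3$. Finally, we construct a space with a $1$-unconditional basis in which no retraction is a $k$-set contraction with $k<7/6$.
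\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an infinite-dimensional Banach space. We recall that
\begin{enumerate}
\item the \emph{Kuratowski measure of noncompactness} $\alpha(A)$ of a bounded set $A\subseteq X$ is the infimum of all $d>0$ such that $A$ is a finite union of sets of diameter at most $d$;
\item a continuous map $f$ is a \emph{$k$-set contraction} if $\alpha(f(A))\le k\alpha(A)$ for every bounded subset $A$ of its domain.
\end{enumerate}
The unit sphere $S_X$ is a retract of the unit ball $B_X$, and even a Lipschitz retract \cite{BS}. Following \cite{AEFV}, put
\[
R_\alpha(X)=\inf\{k\colon \text{some retraction of $B_X$ onto $S_X$ is a $k$-set contraction}\}.
\]
Since $\alpha(B_X)=\alpha(S_X)>0$, we have $R_\alpha(X)\ge1$.

The study of such retractions goes back to Furi and Martelli \cite{FM}. V\"ath \cite{Vath} obtained the general bound $6$, as well as the bounds $4$ and $3$ under additional assumptions on the space (see also \cite{AEFV}). More is known when $\alpha$ is replaced by the Hausdorff measure of noncompactness. The corresponding constant equals $1$ for $C[0,1]$ by a result of Wo\'sko \cite{Wos}. It also equals $1$ for spaces whose norm is monotone with respect to a basis \cite{AEFV}, for several spaces of measurable functions \cite{CTT1}, and for $C^m[0,1]$ \cite{CTT2}. The two measures may differ by a factor of $2$, so these results do not determine $R_\alpha(X)$. As far as we know, its value was unknown even for $\ell_2$, and no space with $R_\alpha(X)>1$ was known. In this paper we compute the constant for Hilbert and Lebesgue spaces, and we show that it is not always $1$.

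In Section 2, we reduce the problem to contracting the sphere and prove a coloring result on which the main construction rests. To bound $\alpha$ from above one has to exhibit a finite partition, and passing to subsequences is not enough. The coloring result supplies this partition.

In Section 3, we prove that $R_\alpha(X)=1$ whenever $X=\ell_p(Z)\oplus_pY$ with $1\le p<\infty$ and $Z\neq\{0\}$. This covers all infinite-dimensional Hilbert spaces and $L_p(\mu)$-spaces, separable or not. A shorter argument gives the same value for $c_0$ and $\ell_\infty$.

In Section 4, we show that $R_\alpha(X)\le3$ for every $X$ and that $R_\alpha(X)\le2$ for separable $X$. We then renorm $\ell_1$ so that $R_\alpha(X)\ge7/6$. The new norm is monotone with respect to the unit vector basis, so the above result of \cite{AEFV} has no counterpart for the Kuratowski measure.

All Banach spaces are real. The maximum norm of a finite-dimensional coordinate space is written $|\cdot|$. For a countable set $\Omega$, we denote by $\Prob(\Omega)$ the set of probability measures on $\Omega$ with the metric of $\ell_1(\Omega)$. Throughout,
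\[
h(t)=\min\{1,\max\{0,t\}\}.
\]

\section{Definitions and preliminary results}

We use without mention that $\alpha(A\cup B)=\max\{\alpha(A),\alpha(B)\}$, that $\alpha([0,c]\cdot A)=c\,\alpha(A)$, and that adding a relatively compact set to $A$ does not increase $\alpha(A)$. We also use the following elementary fact: if a jointly continuous function $\Phi(z,s)$ is strictly monotone in the real variable $s$ and has a zero for each $z$, then this zero is continuous in $z$.

\begin{lem}[cf. \cite{AEFV}]\label{homotopy}
Let $H\colon S_X\times[0,1]\to S_X$ be a homotopy from the identity to a constant map. If $\alpha(H(A\times[0,1]))\le k\alpha(A)$ for all $A\subseteq S_X$, then $R_\alpha(X)\le k$.
\end{lem}

\begin{proof}
Let $0<\eps<1$. Put $R(x)=H(x/\|x\|,(1-\|x\|)/\eps)$ for $\|x\|\ge1-\eps$, and extend $R$ by the constant value of $H(\cdot,1)$. This is a retraction and a $k/(1-\eps)$-set contraction.
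\end{proof}

The next lemma gives colored intervals such that a point of any one of them can continuously avoid the color of a point moving in any other. The phenomenon is akin to the failure of the fixed point property for contractible continua \cite{Kin}.

\begin{lem}\label{arcs}
There are compact intervals $I_0,I_1,\ldots\subseteq[0,\infty)$, a function $c$ on $\R$ with finitely many values, and continuous maps $f_n\colon\R\to I_n$ such that
\[
c(f_n(\sigma))\neq c(t)\qquad\text{whenever } m\neq n,\ t\in I_m,\text{ and }|\sigma-t|\le3.
\]
\end{lem}

\begin{proof}
Choose pairwise disjoint nondegenerate closed intervals $J_n\subseteq[1/3,2/3]$. Let $\varphi_n\colon[0,1]\to[0,1]$ be the continuous function that is $1$ to the left of $J_n$, is $0$ to the right of $J_n$, and is affine on $J_n$. Recursively choose continuous functions $\omega_m\colon[0,1]\to\R$ such that
\[
\omega_m=\omega_n\circ\varphi_n+\tfrac12\quad\text{on $J_n$ for every $n<m$}.
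\]
Give $[0,1]\times\R/\Z$ the maximum metric, and put $\gamma_m(t)=(t,\omega_m(t)\bmod1)$. For $n<m$, let $g_{nm}=\varphi_n$ and $g_{mn}=(\varphi_n|_{J_n})^{-1}$. Then
\begin{equation}\label{far}
\dist\big(\gamma_n(g_{nm}(t)),\gamma_m(t)\big)\ge\tfrac13\qquad(m\neq n,\ 0\le t\le1).
\end{equation}
Indeed, if $n<m$ and $t\notin J_n$, then the first coordinates differ by at least $1/3$. In all other cases the second coordinates differ by $1/2$.

Choose the intervals $I_m$ at mutual distances greater than $7$. Let $\iota_m\colon\R\to[0,1]$ be continuous, map $I_m$ affinely onto $[0,1]$, and be constant on either side of $I_m$. We take $I_m$ so long that
\[
\dist\big(\gamma_m(\iota_m\sigma),\gamma_m(\iota_mt)\big)\le\tfrac16\quad\text{whenever }|\sigma-t|\le3.
\]
Partition $[0,1]\times\R/\Z$ into finitely many cells of diameter less than $1/6$. For $t\in I_m$, let $c(t)$ be the cell containing $\gamma_m(\iota_mt)$, and let $c$ be constant elsewhere.

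For $m\neq n$, define $f_n$ on the closed $3$-neighborhood of $I_m$ by $\iota_n(f_n(\sigma))=g_{nm}(\iota_m\sigma)$, and extend it to a continuous map $\R\to I_n$. If $t\in I_m$ and $|\sigma-t|\le3$, then by \eqref{far} the points $\gamma_n(\iota_nf_n(\sigma))$ and $\gamma_m(\iota_mt)$ are at distance at least $1/6$. Hence they lie in different cells.
\end{proof}

We also need a continuous form of the diagonal argument. It selects a point that agrees in some coordinate with every heavy cluster of a measure.

\begin{lem}\label{selection}
For every $\eta\in(0,1)$ there is $N\in\N$ with the following property. Given a countable set $\Omega$ and functions $q_1,\ldots,q_N\colon\Omega\to\R$, there are continuous functions $\sigma_1,\ldots,\sigma_N\colon\Prob(\Omega)\to\R$ such that, whenever $t\in\R^N$ and the set
\[
Q=\{\omega\in\Omega\colon|q_k(\omega)-t_k|<2\text{ for all }k\}
\]
satisfies $\mu(Q)\ge\eta$, we have $|\sigma_k(\mu)-t_k|\le3$ for some $k$.
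\end{lem}

\begin{proof}
Take $N$ with $(1-\eta/4)^N<\eta$, and fix a continuous strictly decreasing function $\theta\colon\R\to(\eta/4,\eta/2)$. Put $\mu_1=\mu$. Given a nonzero measure $\mu_k$, let $\sigma_k$ be the unique solution of
\begin{equation}\label{quantile}
\int h(\sigma_k-q_k)\,d\mu_k=\theta(\sigma_k)\mu_k(\Omega),
\end{equation}
and put $\mu_{k+1}=(1-h(\sigma_k-q_k))\mu_k$. Then $0<\mu_{k+1}(\Omega)\le(1-\eta/4)\mu_k(\Omega)$. By induction, $\sigma_k$ and $\mu_{k+1}$ depend continuously on $\mu$.

Suppose that $\mu(Q)\ge\eta$. Since $\mu_{N+1}(\Omega)<\eta$, there is a least $k\le N$ for which $h(\sigma_k-q_k)$ does not vanish identically on $Q$. Then $\sigma_k>t_k-2$, and $\mu_k=\mu$ on $Q$. If $\sigma_k\ge t_k+3$, the left side of \eqref{quantile} would be at least $\eta$, while the right side is less than $\eta/2$. Hence $|\sigma_k-t_k|\le3$.
\end{proof}

We can now prove the coloring result. For a finite set $V$ and $t\in\R^V$, write
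\[
Q(t)=\{q\in\Z^V\colon|q-t|<2\}.
\]

\begin{prop}\label{coloring}
Let $\eta\in(0,1)$. There are a finite set $V$, an element $o\in V$, and a continuous map $T\colon\Prob(\Z^V)\times[0,\infty)\to\R^V$ with the following properties.
\begin{enumerate}
\item $T(\mu,u)_o=u$, and $T$ is bounded on $\Prob(\Z^V)\times[0,r]$ for every $r>0$.
\item For every $\gamma>0$, the domain of $T$ has a finite partition such that, if $(\mu,u)$ and $(\mu',u')$ lie in the same part, then $t=T(\mu,u)$ and $t'=T(\mu',u')$ satisfy either
\[
|t-t'|<\gamma,\qquad\text{or}\qquad|t-t'|\ge4\ \text{ and }\ \mu(Q(t'))<\eta.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Take $I_n$, $c$, and $f_n$ from Lemma \ref{arcs}, and $N$ from Lemma \ref{selection}. Define a continuous function $F\colon[0,\infty)\times\R\to[0,\infty)$ by $F(u,\sigma)=f_n(\sigma)$ for $u\in[2n,2n+1]$, interpolating affinely in $u$ between these intervals. It is bounded when $u$ is bounded.

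Fix an integer $m\ge2/\eta$ and numbers $\eta=\eta_0>\eta_1>\dots>\eta_{m+1}=\eta/2$. Let $V$ be the disjoint union of $V_0,\ldots,V_m$, where
\[
V_0=\{o\},\qquad V_{j+1}=V_j\times\{0,1\}\times\{1,\ldots,N\}.
\]
For $v\in V\setminus V_m$ and $e\in\{0,1\}$, apply Lemma \ref{selection} to the $N$ coordinate functions $q\mapsto q_{(v,e,k)}$ on $\Z^V$. Call the resulting functions $\sigma_{v,e,k}$.

We define $t=T(\mu,u)$ level by level, starting with $t_o=u$. Once $t$ is known on $V_0,\ldots,V_j$, put
\begin{gather*}
\psi_j(q)=h\Big(\max_{v\in V_j}|q_v-t_v|-3\Big),\\
p_j=\int\psi_j\prod_{i<j}(1-\psi_i)\,d\mu,\qquad\theta_j=\min\{p_0,\ldots,p_j\}.
\end{gather*}
Thus $p_j$ is a continuous substitute for the mass of those $q$ that first differ from $t$ on level $j$. By telescoping, $p_0+\dots+p_j\le1$. If $j<m$, define, for $v\in V_j$,
\[
b_{j+1}=h\Big(\frac{\theta_j-\eta_{j+2}}{\eta_{j+1}-\eta_{j+2}}\Big),\qquad
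t_{(v,e,k)}=b_{j+1}F\big(t_v+e,\sigma_{v,e,k}(\mu)\big).
\]
Continuity of $T$ and property (1) follow by induction on the level.

Let $\gamma>0$, and cut $\R/10\Z$ into finitely many arcs of length less than $\min\{\gamma,1\}$. Partition the domain of $T$ according to the following data:
\begin{itemize}
\item for each $v$, the arc containing $t_v\bmod10$, the parity of $\lfloor t_v\rfloor$, and $c(t_v)$;
\item for each $j\ge1$, whether $b_j=0$, $0<b_j<1$, or $b_j=1$.
\end{itemize}
Take $(\mu,u)$ and $(\mu',u')$ in the same part, and mark the quantities belonging to the second pair with primes. For each $v$, the number $|t_v-t'_v|$ is either less than $\min\{\gamma,1\}$ or greater than $9$. Assume that $|t-t'|\ge\gamma$. Let $j$ be the first level containing some $v$ with $|t_v-t'_v|>9$, and fix such a $v$. It remains to show that $\mu(Q(t'))<\eta$.

Suppose that $\mu(Q(t'))\ge\eta$. On $Q(t')$ we have $\psi_i=0$ for $i<j$ and $\psi_j=1$. Hence $p_j\ge\eta$. If $j\ge1$, then $b_j$ and $b_j'$ are not both zero, since $t_v\neq t_v'$. So both are positive, and $\theta_{j-1}>\eta_{j+1}$. In all cases we get $\theta_j\ge\eta_{j+1}\ge\eta/2$. Therefore $(j+1)\eta/2\le1$, which gives $j<m$. It follows that $b_{j+1}=1$, and hence also $b'_{j+1}=1$.

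Let $e$ be the common parity of $\lfloor t_v\rfloor$ and $\lfloor t_v'\rfloor$. Then $t_v+e\in[2n,2n+1]$ and $t_v'+e\in[2n',2n'+1]$ for some $n\neq n'$. Thus, for every $k$,
\[
t_{(v,e,k)}=f_n(\sigma_{v,e,k}(\mu))\qquad\text{and}\qquad t'_{(v,e,k)}\in I_{n'}.
\]
By Lemma \ref{selection}, some $k$ satisfies $|\sigma_{v,e,k}(\mu)-t'_{(v,e,k)}|\le3$. Lemma \ref{arcs} now gives $c(t_{(v,e,k)})\neq c(t'_{(v,e,k)})$, contrary to the choice of the partition.
\end{proof}

\section{Optimal retractions in classical Banach spaces}

As in Wo\'sko's construction \cite{Wos}, we contract the sphere by first moving a vector away from some coordinates and then filling them. For us these coordinates depend on the vector. We empty a finite chain of sites, one after another, by moving the content of each site to the next. Each site records its predecessors, in the manner of the coding of Maurey and Rosenthal \cite{MR}. Thus two chains agree on an initial segment and are disjoint afterwards, and Proposition \ref{coloring} controls the disjoint parts.

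\begin{thm}\label{main}
Let $1\le p<\infty$, let $Z\neq\{0\}$ and $Y$ be Banach spaces, and let $X=\ell_p(Z)\oplus_pY$. Then $R_\alpha(X)=1$.
\end{thm}

\begin{proof}
Fix $\eps\in(0,1/2)$. Put $\delta=\eps^p$ and $\rho_i=2(1-\delta)^i$. Choose $M\ge1$ with $\rho_M\le\delta$, and apply Proposition \ref{coloring} with
\[
\eta=\delta\rho_M/(M+1).
\]
Let $\Omega=\Z^V$. For $0\le i\le M$, consider the lattice $\Gamma_i=\Z\times\Omega^{i+1}$, whose points we write as $g=(g_*,g_0,\ldots,g_i)$. Let $\Gamma$ be the disjoint union of $\Gamma_0,\ldots,\Gamma_M$, and let $E=\ell_p(Z)$. We identify $X$ isometrically with $\ell_p(\Gamma;E)\oplus_pY$ and write $x_i$ for the restriction of $x$ to $\Gamma_i$. Fix linear isometries $J_i\colon\ell_p(\Gamma_i;E)\to E$.

\medskip
\textbf{Step 1. The operators.}
Let $a=(a_0,\ldots,a_M)$, where $a_i\in\R\times(\R^V)^{i+1}$. Put
\[
N(a_i)=\{g\in\Gamma_i\colon|g-a_i|<2\}.
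\]
For $g\in\Gamma_i$, define
\[
w_i(g)=h(2-|g-a_i|),\qquad\pi_i(g)=\prod_kh(1-|g^k-a_i^k|),
\]
where $k$ runs over all real coordinates. Then $\sum_g\pi_i(g)=1$. Moreover, $w_i$ vanishes outside $N(a_i)$, and $w_i=1$ on the support of $\pi_i$.

For $\tau\in[0,M+1]$, put $\tau_i=h(\tau-M+i)$. Define an operator $L=L(a,\tau)$ on $X$ by letting it be the identity on $Y$ and setting
\[
(Lx)_i=(1-\tau_iw_i)^{1/p}x_i+\pi_i^{1/p}\,J_{i-1}\big((\tau_{i-1}w_{i-1})^{1/p}x_{i-1}\big).
\]
The second term is omitted when $i=0$. If $\tau_{i-1}>0$, then $\tau_i=1$, so the two terms always have disjoint supports. Consequently,
\begin{equation}\label{norm}
\|Lx\|^p=\|x\|^p-\tau_M\sum_{g\in\Gamma_M}w_M(g)\|x(g)\|^p.
\end{equation}
In particular, $\|L\|\le1$. We have $L(a,0)=I$, and $L(a,M+1)x$ vanishes on the support of $\pi_0$. The functions $w_i$ and $\pi_i^{1/p}$ depend uniformly continuously on $a_i$, in $\ell_\infty(\Gamma_i)$ and $\ell_p(\Gamma_i)$ respectively. Hence $(a,\tau)\mapsto L(a,\tau)$ is uniformly continuous in the operator norm.

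\medskip
\textbf{Step 2. The sites.}
For $x\in S_X$, let $m_x$ be the measure on $\Gamma$ given by $m_x(\{g\})=\|x(g)\|^p$. Put
\[
\nu_x(s)=\int h(g_*-s+3)\,dm_x(g).
\]
Let $s_i=s_i(x)>0$ be the unique solution of
\[
\nu_x(s)+2/s=\rho_i.
\]
Then $1\le s_0\le2$ and $s_0<s_1<\dots<s_M$. Put $u_M=s_M$ and, recursively,
\[
u_i=s_i+h\big(6-(s_{i+1}-s_i)\big)(u_{i+1}-s_i).
\]
By induction, $0\le u_i-s_i\le6(M-i)$.

Let $m_x^j$ be the image under $g\mapsto g_j$ of the restriction of $m_x$ to $\Gamma_j\cup\dots\cup\Gamma_M$. Define $\mu_x\in\Prob(\Omega)$ as $(M+1)^{-1}\sum_{j=0}^Mm_x^j$, with the missing mass placed at $0$. Finally, set
\[
t_i=T(\mu_x,u_i),\qquad a_i=(s_i,t_0,\ldots,t_i),\qquad G(x,\tau)=L(a,\tau)x.
\]
All these objects depend continuously on $x$.

Since $m_x(N(a_M))\le\nu_x(s_M)\le\rho_M\le\eps^p$, formula \eqref{norm} gives
\begin{equation}\label{lower}
1-\eps\le\|G(x,\tau)\|\le1.
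\end{equation}
We will also use the following alternative for $i<M$:
\begin{equation}\label{gap}
\begin{aligned}
s_{i+1}-s_i\le5&\ \Longrightarrow\ t_i=t_{i+1},\\
s_{i+1}-s_i>5&\ \Longrightarrow\ m_x(N(a_i))\le\rho_i-\rho_{i+1}.
\end{aligned}
\end{equation}
In the first case, $u_i=u_{i+1}$. In the second case, each $g\in N(a_i)$ satisfies $s_i-2<g_*<s_{i+1}-3$. Hence $m_x(N(a_i))\le\nu_x(s_i)-\nu_x(s_{i+1})\le\rho_i-\rho_{i+1}$.

\medskip
\textbf{Step 3. The main estimate.}
We claim that
\begin{equation}\label{estimate}
\alpha\big(G(A\times[0,M+1])\big)\le(1+13\eps)\alpha(A)\qquad(A\subseteq S_X).
\end{equation}
It suffices to take a nonempty set $A$ with $\diam A\le d$, where $d>0$, and to split $A\times[0,M+1]$ into finitely many sets whose images have diameter at most $(1+13\eps)d$.

Let $B=\{0\}\cup\{i\le M\colon\rho_i>d^p\}$, and fix $x^0\in A$. For all $x\in A$,
\[
\nu_x(s)^{1/p}\le d+\nu_{x^0}(s)^{1/p},
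\]
and $\nu_{x^0}(s)\to0$ as $s\to\infty$. Thus $s_i$ is bounded on $A$ for $i\in B$. The same then holds for $u_i$ and $t_i$.

Choose $\gamma>0$ such that changing each coordinate of $(a,\tau)$ by at most $2\gamma$ changes $L(a,\tau)$ by at most $\eps d$. Split $A\times[0,M+1]$ into finitely many sets, on each of which
\begin{enumerate}
\item[(a)] $\tau$, all $u_i-s_i$, and all $t_i$ with $i\in B$ vary by less than $\gamma$;
\item[(b)] for each $i<M$, the inequality $s_{i+1}-s_i\le5$ holds everywhere or nowhere;
\item[(c)] for each $i$, the pair $(\mu_x,u_i)$ stays in one part of the partition given by Proposition \ref{coloring} for $\gamma$.
\end{enumerate}
Take $(x,\tau)$ and $(x',\tau')$ in one of these sets. Mark the objects belonging to $x'$ with primes, and write $L=L(a,\tau)$ and $L'=L(a',\tau')$. If $|t_i-t_i'|<\gamma$, then $|u_i-u_i'|<\gamma$, and so $|s_i-s_i'|<2\gamma$ by (a). Consider two cases.

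\textbf{Case 1.} Assume that $|t_i-t_i'|<\gamma$ for all $i$. Then $\|L-L'\|\le\eps d$, and hence $\|Lx-L'x'\|\le(1+\eps)d$.

\textbf{Case 2.} Assume that there is a least $j$ with $|t_j-t_j'|\ge\gamma$. By (a), $j\notin B$. Therefore $j\ge1$ and $\rho_M\le\rho_j\le d^p$. Also, $|a_i-a_i'|<2\gamma$ for all $i<j$.

If $s_j-s_{j-1}\le5$, then (b) and \eqref{gap} give $t_j=t_{j-1}$ and $t_j'=t_{j-1}'$, contrary to the minimality of $j$. So the second line of \eqref{gap} applies to both $x$ and $x'$, and
\begin{equation}\label{packet}
m_x(N(a_{j-1})),\ m_{x'}(N(a'_{j-1}))\le\frac{\delta\rho_j}{1-\delta}\le2\delta d^p.
\end{equation}
Put
\[
U=\bigcup_{i\ge j}N(a_i),\qquad U'=\bigcup_{i\ge j}N(a_i').
\]
Every $g\in U$ has $g_j\in Q(t_j)$, and every $g\in U'$ has $g_j\in Q(t_j')$. By (c), we may apply Proposition \ref{coloring} to $(\mu_x,u_j)$ and $(\mu_{x'},u_j')$ in both orders. We obtain $U\cap U'=\emptyset$ and
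\begin{equation}\label{foreign}
m_x(U'),\ m_{x'}(U)\le(M+1)\eta\le\delta d^p.
\end{equation}

Let $\tilde x$ be obtained from $x$ by replacing its entries on $N(a_{j-1})\cup U'$ with zero. Obtain $\tilde x'$ from $x'$ in the same way, using $N(a'_{j-1})\cup U$. By \eqref{packet} and \eqref{foreign},
\begin{equation}\label{trim}
\|x-\tilde x\|,\ \|x'-\tilde x'\|\le3\eps d.
\end{equation}
Write $\tilde x=y+z$ and $\tilde x'=y'+z'$, where $z$ is the restriction of $\tilde x$ to $U$ and $z'$ is the restriction of $\tilde x'$ to $U'$. Both $y$ and $y'$ vanish on $U\cup U'$. In addition, $y$ vanishes on $N(a_{j-1})$ and $y'$ vanishes on $N(a'_{j-1})$.

It follows from the definition of the operators that $(Ly)_i=y_i$ and $(L'y')_i=y_i'$ for $i\ge j$. It also follows that $L'y'=L''y'$, where
\[
L''=L\big((a_0',\ldots,a_{j-1}',a_j,\ldots,a_M),\tau'\big).
\]
Since $\|L-L''\|\le\eps d$, we get $\|Ly-L'y'\|\le\|y-y'\|+\eps d$. The vector $Ly-L'y'$ vanishes on $U\cup U'$, whereas $Lz$ is supported in $U$ and $L'z'$ is supported in $U'$. Hence
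\begin{align*}
\|L\tilde x-L'\tilde x'\|
&=\big(\|Ly-L'y'\|^p+\|Lz\|^p+\|L'z'\|^p\big)^{1/p}\\
&\le\big(\|y-y'\|^p+\|z\|^p+\|z'\|^p\big)^{1/p}+\eps d\\
&=\|\tilde x-\tilde x'\|+\eps d.
\end{align*}
Together with \eqref{trim}, this yields
\[
\|Lx-L'x'\|\le\|x-x'\|+13\eps d\le(1+13\eps)d.
\]
This proves \eqref{estimate}.

\medskip
\textbf{Step 4. The contraction.}
By \eqref{lower}, the map $G/\|G\|$ is a homotopy in $S_X$ from the identity to a map $G_1$. It satisfies \eqref{estimate} with the constant $(1+13\eps)/(1-\eps)$.

Fix $z_0\in S_E$, and let $v(x)\in S_X$ be the vector $\pi_0^{1/p}z_0$ supported in $\Gamma_0$, where $\pi_0$ corresponds to $a_0(x)$. Since $a_0$ is bounded on $S_X$, the set $v(S_X)$ is relatively compact. The vectors $G_1(x)$ and $v(x)$ have disjoint supports, so the path
\[
(1-\lambda)^{1/p}G_1(x)+\lambda^{1/p}v(x),\qquad0\le\lambda\le1,
\]
lies in $S_X$. The union of these paths over $x\in A$ has Kuratowski measure at most $\alpha(G_1(A))$. In the same way we join $v(x)$ to a fixed unit vector supported in $\Gamma_1$; this last homotopy has relatively compact range. Lemma \ref{homotopy} now gives $R_\alpha(X)\le(1+13\eps)/(1-\eps)$, and $\eps$ was arbitrary.
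\end{proof}

\begin{cor}\label{classical}
Let $X$ be an infinite-dimensional Hilbert space or an infinite-dimensional space $L_p(\mu)$ with $1\le p<\infty$. For every $\eps>0$, there is a $(1+\eps)$-set contractive retraction of $B_X$ onto $S_X$.
\end{cor}

\begin{proof}
A Hilbert space is of the form $L_2(\mu)$. If $\mu$ has infinitely many atoms of finite measure, then $L_p(\mu)=\ell_p\oplus_pY$ for some $Y$. Otherwise $\mu$ is atomless on some set of finite positive measure. By Maharam's theorem \cite{Mah}, this set has a subset whose normalized measure algebra is isomorphic to that of $\{0,1\}^\kappa$ for an infinite cardinal $\kappa$. Thus $L_p(\mu)=Z\oplus_pY$ with $Z=L_p(\{0,1\}^\kappa)$, and $Z$ is isometric to $\ell_p(Z)$. In both cases Theorem \ref{main} applies.
\end{proof}

For the supremum norm one can use a chain of boxes whose distant members are almost at distance $2$ from each other.

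\begin{prop}\label{sup}
If $X$ is a closed subspace of $\ell_\infty$ containing $c_0$, then $R_\alpha(X)=1$.
\end{prop}

\begin{proof}
Fix $\delta\in(0,1)$ and put $P=(1-\delta,1)$. Let $C_0=B_X$ and, for $n\ge1$,
\begin{align*}
C_{2n-1}&=\{x\in B_X\colon x(i)\in P\text{ for }i<n,\ -x(n)\in P\},\\
C_{2n}&=\{x\in B_X\colon x(i)\in P\text{ for }i<n,\ -x(n+1)\in P\}.
\end{align*}
Consecutive sets intersect. A set of diameter less than $2-2\delta$ meets only finitely many of the sets $C_k$. Let $O$ be the set of those $x\in B_X$ that have a coordinate of modulus $1$.

Given $k$, take $n$ such that $C_k$ and $C_{k+1}$ depend only on the first $n$ coordinates. They determine intersecting open boxes $D,D'\subseteq(-1,1)^n$. Choose $\xi_0\in D\cap D'$, let $\varphi$ be the Minkowski functional of $D-\xi_0$, and choose $\beta\in(0,1)$ such that $\varphi(\xi-\xi_0)\le\beta$ implies $\xi\in D'$. Consider the self-map of $[-1,1]^n$ given on $D$ by
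\[
\xi\mapsto\xi_0+\frac{\xi-\xi_0}{\max\{\varphi(\xi-\xi_0),\beta\}}
\]
and equal to the identity elsewhere. Applying it to the first $n$ coordinates gives a continuous map $r_k\colon B_X\to B_X$. This map is the identity outside $C_k$ and leaves coordinates of modulus $1$ unchanged. It sends $(B_X\setminus C_{k+1})\cup O$ into $(B_X\setminus C_k)\cup O$.

On each set of diameter less than $2-2\delta$, the compositions $r_0\circ\dots\circ r_k$ are independent of $k$ for large $k$. They therefore define a continuous map $\Phi\colon B_X\to O$, and $\Phi-I$ has bounded finite-dimensional range on each such set.

For $x\in S_X$, the segment from $x$ to $\Phi(x)$ lies in $S_X$. Indeed, only finitely many coordinates change, and none of them has modulus $1$ in $x$. Let $H$ follow this segment and then the path $\Phi((1-t)x)$, $0\le t\le1$. If $\alpha(A)<2-2\delta$, then $\alpha(H(A\times[0,1]))\le\alpha(A)$. Otherwise, $\alpha(H(A\times[0,1]))\le2\le\alpha(A)/(1-\delta)$. Apply Lemma \ref{homotopy} and let $\delta\to0$.
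\end{proof}

\section{Upper and lower bounds in general Banach spaces}

We first improve the general estimate of \cite{Vath}. We use that the unit sphere of an infinite-dimensional normed space is contractible (see \cite{BS}).

\begin{thm}\label{upper}
Every infinite-dimensional Banach space $X$ satisfies $R_\alpha(X)\le3$. If $X$ is separable, then $R_\alpha(X)\le2$.
\end{thm}

\begin{proof}
Choose finite-dimensional subspaces $\{0\}=Y_0\subsetneq Y_1\subsetneq\cdots$ of $X$, and let $Y$ be the closure of their union. If $X$ is separable, arrange that $Y=X$. Fix $\eps\in(0,1/10)$. For $x\in S_X$, put
\[
d_n(x)=\dist(x,Y_n),\qquad d(x)=\dist(x,Y),\qquad b_n(x)=h\Big(\frac{1-\eps-d_n(x)}{\eps}\Big).
\]
A partition of unity gives continuous maps $k_n\colon S_X\to Y_n$ with $\|x-k_n(x)\|<d_n(x)+\eps/2$. On the set where $d(x)<1-2\eps$, the sum
\[
K(x)=\sum_{n\ge1}\big(b_n(x)-b_{n-1}(x)\big)k_n(x)
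\]
is a locally finite convex combination, and $\|x-K(x)\|<1-\eps/2$. Hence $\eps/2<\|K(x)\|<2$, and
\[
\|x+tK(x)\|\ge1+t-t\|x-K(x)\|\ge1\qquad(t\ge0).
\]
Moreover, $K(x)\in Y_n$ whenever $d_n(x)\le1-2\eps$.

Let $C\colon S_Y\times[0,1]\to S_Y$ be a homotopy from the identity to a constant $e$. Define a continuous map $v\colon S_X\to S_Y$ by
\[
v(x)=C\Big(\frac{K(x)}{\|K(x)\|},\,h\Big(\frac{d(x)-1/3}{\eps}\Big)\Big)
\]
if $d(x)<1/3+\eps$, and by $v(x)=e$ otherwise. For $t\ge0$, we have $\|x+tv(x)\|\ge1$ if $d(x)\le1/3$, and $\|x+tv(x)\|\ge d(x)>1/3$ otherwise. Let $H$ follow the normalized segment from $x$ to $v(x)$ and then the path $C(v(x),\cdot)$. Points on the first part have the form $\lambda x+\lambda'v(x)$ with $0\le\lambda\le3$ and $0\le\lambda'\le4$.

Suppose that $\diam A<2/3-3\eps$. Either $v=e$ on $A$, or $d_n(x^0)<1/3+\eps$ for some $n$ and some $x^0\in A$. In the latter case $d_n<1-2\eps$ on $A$, so $K(A)\subseteq Y_n$. In both cases $v(A)$ is relatively compact. Consequently, $\alpha(H(A\times[0,1]))\le3\alpha(A)$ whenever $\alpha(A)<2/3-3\eps$. For all other sets we use the trivial bound $\alpha(H(A\times[0,1]))\le2$. Lemma \ref{homotopy} gives $R_\alpha(X)\le2/(2/3-3\eps)$.

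If $Y=X$, then $d=0$ and $\lambda\le1$. Now $v(A)$ is relatively compact whenever $\diam A<1-3\eps$, since we can choose $n$ with $d_n(x^0)<\eps$. Thus $R_\alpha(X)\le2/(1-3\eps)$. Letting $\eps\to0$ proves both assertions.
\end{proof}

The following example shows that the value $1$ is not preserved under renorming.

\begin{eks}\label{example}
Let $(e_n)$ be the unit vector basis of $\ell_1$. Let $P_m$ be the projection onto the first $m$ coordinates, with $P_0=0$. Choose a function $g\colon\N\to\N\cup\{0\}$ that satisfies $g(n)<n$ and takes every value infinitely often. Let $X$ be $\ell_1$ with the norm
\[
\|x\|=\max\Big\{\tfrac34\|x\|_1,\ \sup_n\big(|x(n)|+\tfrac12\|P_{g(n)}x\|_1\big)\Big\}.
\]
The basis is $1$-unconditional, and
\begin{equation}\label{compare}
\tfrac34\|x\|_1\le\|x\|\le\max\big\{\tfrac34\|x\|_1,\ \tfrac12\|x\|_1+\tfrac12\|x\|_\infty\big\}.
\end{equation}
We will show that $R_\alpha(X)\ge7/6$.

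First note that, for every bounded sequence $(y_j)$ in $X$ and all indices $m_j\to\infty$,
\begin{equation}\label{tails}
\|(I-P_{m_j})y_j\|_1\ge r\text{ for all }j\quad\Longrightarrow\quad\alpha(\{y_j\colon j\in\N\})\ge\tfrac32r.
\end{equation}
Indeed, some member of any finite cover contains a subsequence converging coordinatewise to a vector $y\in\ell_1$. Along this subsequence,
\[
\liminf_j\|y_i-y_j\|_1\ge\|y_i-y\|_1+r\qquad\text{and}\qquad\liminf_i\|y_i-y\|_1\ge r.
\]
Now \eqref{tails} follows from \eqref{compare}.

Let $R\colon B_X\to S_X$ be a retraction and a $k$-set contraction. Fix $m\ge1$ and $n$ with $g(n)=m$. Put
\[
D=\{z\in P_m(\ell_1)\colon\|z\|_1\le\tfrac27\},\qquad\varphi(t)=\max\{0,2-3t\}.
\]
For $z\in D$, the vector $x=z+\frac67e_n$ lies in $B_X$, and it lies in $S_X$ when $\|z\|_1=2/7$. Hence the continuous map
\[
z\mapsto P_mR(x)-\varphi\big(R(x)(n)\big)e_m
\]
is the identity on the boundary of $D$ in $P_m(\ell_1)$. By Brouwer's theorem, it has a zero. Let $x_{m,n}$ be the corresponding vector $x$, and write $y=y_{m,n}=R(x_{m,n})$ and $t=y(n)$. Then
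\[
P_my=\varphi(t)e_m.
\]
Since $\varphi(t)\le1$, we have $t\ge1/3$. Also, $t+\varphi(t)\ge2/3$.

We claim that $t=1$ or $\|y\|_1\ge4/3$. Assume that $\|y\|_1<4/3$. The supremum in the definition of $\|y\|$ then equals $1$. It is attained, because the upper limit of its terms is at most $\|y\|_1/2<1$. So there is $l$ with
\[
|y(l)|+\tfrac12\|P_{g(l)}y\|_1=1.
\]
If $l=m$, then $\varphi(t)=1$ and $t=1/3$, which gives $\|y\|_1\ge4/3$. If $l\notin\{m,n\}$, then the coordinates $m$ and $n$ enter the left side with weight at most $1/2$. Hence
\[
1\le\|y\|_1-\tfrac12(t+\varphi(t))\le\|y\|_1-\tfrac13.
\]
Both conclusions contradict our assumption. Thus $l=n$ and $t+\varphi(t)/2=1$. Since $t\ge1/3$, this forces $t=1$, as claimed. Consider two cases.

\textbf{Case 1.} Assume that, for some $m$, we have $y_{m,n}(n)=1$ for infinitely many $n$. Let $A$ be the set of the corresponding vectors $x_{m,n}$. The set $D$ is compact, and $\|e_n-e_l\|=3/2$ for $n\neq l$. Hence $\alpha(A)\le9/7$. By \eqref{tails}, $\alpha(R(A))\ge3/2$. Therefore $k\ge7/6$.

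\textbf{Case 2.} Assume that Case 1 does not occur. For every $m$, we can then choose $n_m$ with $g(n_m)=m$ and $\|y_{m,n_m}\|_1\ge4/3$. Let $A=\{x_{m,n_m}\colon m\in\N\}$. Since $P_{m-1}y_{m,n_m}=0$, we get $\alpha(R(A))\ge2$ from \eqref{tails}. The indices $n_m$ are distinct, so the difference of any two elements of $A$ has $\ell_1$-norm at most $16/7$ and supremum norm at most $8/7$. By \eqref{compare}, $\diam A\le12/7$. Again $k\ge7/6$.
\end{eks}

\begin{rem}
By Theorem \ref{upper} and Example \ref{example}, the supremum of $R_\alpha(X)$ over separable spaces lies in $[7/6,2]$, and the supremum over all spaces lies in $[7/6,3]$. We do not know their exact values. We also leave open the value of $R_\alpha(C[0,1])$ and whether the infimum $R_\alpha(\ell_2)=1$ is attained.
\end{rem}

\end{document}
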